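# Embeddings of blown-up varieties by linear systems with multiple base points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of a linear system of large degree with general base points of bounded multiplicity is known by a theorem of Alexander and Hirschowitz. We determine when such a system is very ample on the blow-up of its base points. On a smooth projective variety of dimension $n\ge 2$ this happens exactly when there are at least $2n+2$ independent sections. For the plane this proves the expected very ampleness criterion for every bound on the multiplicities and all sufficiently large degrees. We also find the exact conditions for the system to be free, birational or unramified, and for it to contain a divisor whose only singularities are the assigned ordinary multiple points.

## 1. Introduction

Plane curves of degree $d$ through general simple points embed the blown-up plane as soon as they form a system of dimension at least $5$ (d'Almeida and Hirschowitz [DH]). Simple points on other varieties were treated by Ballico and Coppens [BC], [C1], [C2]. For base points of higher multiplicity in the plane one expects the same criterion, apart from obstructions coming from certain rational and elliptic curves. This is the counterpart for very ampleness of the Segre–Harbourne–Gimigliano–Hirschowitz conjecture, and cases of it were obtained by Chauvin and De Volder [CD]. In dimension $n$ the natural bound is $2n+1$, as for general projections.

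We prove that this is the exact bound on every smooth projective variety of dimension $n\geq 2$, for arbitrary multiplicities, provided the degree is large compared with the largest multiplicity. The number of points is not restricted, and none of them has to be simple. Our one deep tool is the following result.

**Theorem 1.1** (Alexander–Hirschowitz [AH, Theorem 1.1]). *Let $X$ be a complex projective variety, let $M,H$ be Cartier divisors with $H$ ample, and let $m\ge1$. There is an integer $d_0$ such that, for $d\ge d_0$ and every general union $\Gamma$ of multiple points of multiplicities at most $m$, the map*
$$H^0(\mathcal O_X(M+dH))\longrightarrow H^0(\mathcal O_\Gamma(M+dH))$$
*has maximal rank.*

To prove very ampleness one has to add to $\Gamma$ a scheme of length $2$ which is not general and may depend on $\Gamma$. If there are enough sections to spare, this can be handled by differentiating a linear relation among the conditions with respect to the base points. At the exact bound no sections are left over for this. We therefore let groups of base points collide into multiple points with a prescribed tangent cone. In the limit a relation is forced onto a considerably smaller scheme, and there the first argument applies.

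The collision is constructed in section 2. Section 3 contains the differentiation argument and its combination with the collision (Proposition 3.2). In section 4 we deduce that certain degeneracy loci have at most the expected dimension (Theorem 4.1). From this we obtain the criteria for freeness, birationality, immersion and very ampleness (Theorem 4.2). We also obtain divisors with prescribed ordinary singularities in every dimension (Corollary 4.4); for plane curves this is due to Mignon [M]. In section 5 we comment on what remains open.

Collisions of multiple points have been used for interpolation problems since Hirschowitz [H]; see also [CM]. Differentiation with respect to a moving point goes back to Terracini and appears, for instance, in [EL]. The count of tangent spaces in Lemma 2.2(ii) is the classical argument on the growth of joins (cf. [Ad]).

**Notation.** We work over $\mathbb C$. Throughout, $X$ is a smooth connected projective variety of dimension $n\ge2$, the divisors $M,H$ are as above, and
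$$L=\mathcal O_X(M+dH),\qquad U=H^0(L).$$
Bounds on $d$ may depend on $X,M,H$ and on the constants fixed in a statement, but never on the number of points.

We write $\ell(\Xi)$ for the length of a finite scheme $\Xi$. The point $\mu q$ of multiplicity $\mu$ has ideal $\mathfrak m_q^\mu$ and length $\lambda(\mu)=\binom{\mu+n-1}{n}$.

We call $\Xi\subset X$ *independent* if $U\to H^0(L|_\Xi)$ is surjective. A *relation* on $\Xi$ is a non-zero linear form $\varphi$ on $H^0(L|_\Xi)$ which vanishes on the image of $U$. It is the sum of its components $\varphi_q$ at the points $q$ of $\Xi$, and it is also a relation on every larger finite scheme. By Serre vanishing, all schemes of bounded length are independent for $d\gg0$.

We fix a dense open set $X^0\subset X$, trivializations of $M$ and $H$ on it, and an étale map $x:X^0\to\mathbb A^n$. Thus $x-x(q)$ are local coordinates at each $q\in X^0$. By means of these, an ideal of $\mathbb C[x_1,\dots,x_n]$ which is primary to $\mathfrak m=(x_1,\dots,x_n)$ defines a subscheme of $X$ supported at $q$.

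## 2. Multiple points with a prescribed tangent cone

Let $S$ be the space of forms of degree $k\ge2$ in $x_1,\dots,x_n$, so that $\dim S\ge3$. For $0\ne f\in S$ put
$$T(f)=\langle\, x_\alpha\,\partial f/\partial x_\beta\ ;\ 1\le\alpha,\beta\le n\,\rangle\subset S .$$
This is the tangent space at $f$ to the orbit of $f$ under $GL_n$. It contains $f$ by Euler's formula. The orbit is a cone, and it spans $S$ because $S$ is an irreducible representation.

**Definition.** For $q\in X^0$ we denote by $C(q,f)$, resp. $C^-(q,f)$, the subscheme supported at $q$ with ideal $(f)+\mathfrak m^{k+1}$, resp. $T(f)+\mathfrak m^{k+1}$.

We have
$$C^-(q,f)\subset C(q,f)\subset (k+1)q,\qquad \ell(C(q,f))=\lambda(k+1)-1 .$$

**Lemma 2.1.** *For every $m$ there is an integer $k\ge\max(m,2)$ with the following property. For each $\mu\le m$ there are an integer $a$ and a non-zero form $f$ of degree $k$ such that, for all $q\in X^0$ and $g\in GL_n$, the scheme $C(q,gf)$ is a flat limit of unions of $a$ distinct points of multiplicity $\mu$.*

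*Proof.* Take for $k$ a large common multiple of the numbers $n!\,\lambda(\mu)$, $\mu\le m$. Then $(k+1)\cdots(k+n)\equiv n!$ modulo $n!\,\lambda(\mu)$. Hence
$$\binom{k+n}{n}-1=a\,\lambda(\mu)$$
for an integer $a$. Let $\Lambda\subset\mathbb A^n$ be a general union of $a$ points of multiplicity $\mu$.

Apply Theorem 1.1 to $\mathbb P^n$ in degrees $k-1$ and $k$. It shows that the ideal of $\Lambda$ contains a polynomial of degree exactly $k$; let $f$ be its leading form. It also shows that the polynomials of degree at most $k$ surject onto $\mathcal O_\Lambda$. So every form of degree $k+1$ is the leading form of an element of this ideal.

The flat limit of the rescaled schemes $\tau\Lambda$, as $\tau\to0$, has an ideal containing all these leading forms, and hence $(f)+\mathfrak m^{k+1}$. The two ideals have the same colength, so they are equal. Finally we apply $g$ and transport the family to $X$ by the local coordinates at $q$. $\square$

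We next record what Theorem 1.1 implies for these schemes.

**Lemma 2.2.** *Fix $K\ge k+1$ and let $d\gg0$. Let $\Theta$ be a general union of points of multiplicities at most $K$. Let $q_1,\dots,q_N$ be general points and $f_1,\dots,f_N$ general elements of the orbit of a non-zero form $f\in S$. Put*
$$\Xi=\Theta\cup\bigcup_j C(q_j,f_j),\qquad \Xi^-=\Theta\cup\bigcup_j C^-(q_j,f_j).$$

(i) *If $\ell(\Xi)\ge\dim U$, then no non-zero section of $L$ vanishes on $\Xi$.*

(ii) *If $\ell(\Xi)\le\dim U+c$, where $c\ge0$ and $N\ge5c$, then $\Xi^-$ is independent.*

*Proof.* Both conclusions are open conditions, so it is enough to find one suitable choice of the $f_j$. Let $\Xi^+=\Theta\cup\bigcup(k+1)q_j$, a scheme of length $\ell(\Xi)+N$. Let $Q$ be the cokernel of $U\to H^0(L|_{\Xi^+})$. The terms of degree $k$ at $q_j$ give a linear map $\iota_j:S\to Q$.

For a set $A$ of indices, $Q/\sum_{j\in A}\iota_j(S)$ is the corresponding cokernel when the multiplicity is lowered to $k$ at the points $q_j$, $j\in A$. Theorem 1.1 therefore gives
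$$\dim Q=\max(0,\ \ell(\Xi)+N-\dim U),\qquad \dim\sum_{j\in A}\iota_j(S)=\min(|A|\dim S,\ \dim Q).\tag{1}$$
Let $O\subset S$ denote the orbit of $f$.

Ad (i): Here $U$ injects into $H^0(L|_{\Xi^+})$, and $\dim Q\ge N$. By (1), for every $A$ the sets $\iota_j(O)$, $j\in A$, span a space of dimension at least $|A|$. By Rado's theorem [R] this condition guarantees that one can choose linearly independent vectors $\iota_j(f_j)$, one from each set.

A section vanishing on $\Xi$ restricts on $\Xi^+$ to a collection $(c_jf_j)_j$ with $\sum c_j\iota_j(f_j)=0$. Hence all $c_j$ vanish, and so does the section.

Ad (ii): We must show that the spaces $\iota_j(T(f_j))$ span $Q$. Choose the $f_j$ in succession, each one general, and put $Q_j=\sum_{i\le j}\iota_i(T(f_i))$.

The differential at $f_j$ of the map $O\to Q/Q_{j-1}$ induced by $\iota_j$ has image $Q_j/Q_{j-1}$. Suppose that this image has dimension at most $1$. Then the closure of the image of $O$ is an irreducible cone of dimension at most $1$. It is therefore a linear space, equal to $Q_j/Q_{j-1}$. Since $O$ spans $S$, we get $\iota_j(S)\subset Q_j$.

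As $\dim Q\le N+c$, there are at most $(N+c)/2$ indices with $\dim Q_j/Q_{j-1}\ge2$. So $Q_N$ contains $\iota_j(S)$ for at least $(N-c)/2$ indices. Since $3(N-c)/2\ge N+c$, formula (1) shows that $Q_N=Q$. $\square$

## 3. Unassigned conditions

We now add to a general scheme a bounded number of arbitrary conditions. The first statement deals with the situation where a few components can be enlarged without losing independence.

Let $\mathfrak a_1,\dots,\mathfrak a_N$ be ideals with $\mathfrak m^\kappa\subset\mathfrak a_i\subset\mathfrak m$. For $y=(q_i,g_i)_i\in(X^0\times GL_n)^N$ with distinct $q_i$, let $\Xi(y)$ be the union of the schemes defined by $g_i\mathfrak a_i$ at $q_i$.

**Proposition 3.1.** *For every $t\ge1$ there is an integer $b$, depending only on $X$ and $t$, such that the following holds for fixed $\kappa$ and $d\gg0$.*

*Assume that for general $y$ every scheme obtained from $\Xi(y)$ by replacing at most $b$ components by the points $(\kappa+t)q_i$ is independent. Then for general $y$ every scheme $\Xi'\supset\Xi(y)$ with $\ell(\Xi')\le\ell(\Xi(y))+t$ is independent.*

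*Proof.* Let $R$ be the space of pairs $(Z,\psi)$, where $Z\subset X$ is a possibly empty subscheme of length at most $t$ and $\psi$ is a linear form on $H^0(L|_Z)$. Its dimension does not depend on $d$. Choose $u$ with $nu>\dim R$ and put $b=t+u$.

Suppose the conclusion fails for a Zariski dense set of $y$. A scheme $\Xi'$ as in the statement differs from $\Xi(y)$ at $q_i$ only for $i$ in a set $B$ of at most $t$ indices. At these points it is contained in $(\kappa+t)q_i$, since $I_{\Xi(y)}/I_{\Xi'}$ is annihilated there by $\mathfrak m_{q_i}^t$. Let $\Xi_B(y)$ be obtained by enlarging these components to $(\kappa+t)q_i$. We then have a relation
$$\varphi=\psi+\sum_i\varphi_i$$
on $Z\cup\Xi_B(y)$. Here $(Z,\psi)\in R$, the scheme $Z$ is disjoint from $\Xi_B(y)$, and $\varphi_i$ is the component at $q_i$.

There are finitely many sets $B$, so for one of them the variety of triples $(y,Z,\varphi)$ dominates the parameter space. By generic smoothness we may take $Z$ and $\varphi$ to depend holomorphically on $y$ in a small ball, on which the hypothesis of the proposition holds.

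Each $\varphi_i$ has the form
$$\varphi_i(s)=\sum_\alpha a_{i\alpha}\,\partial^\alpha s(q_i).$$
After shrinking the ball, each $\varphi_i$ is either identically zero or of constant order $o_i$. At least $b$ of the $\varphi_i$ are non-zero. Otherwise $\varphi$ would be a relation on a scheme of length at most $t+b\lambda(\kappa+t)$, which is impossible for $d\gg0$. Choose a set $B'$ of $u$ indices outside $B$ with $\varphi_i\neq0$.

Now let only the points $q_i$, $i\in B'$, vary. Since $nu>\dim R$, there is a holomorphic arc $y(\tau)$ of such variations, with non-zero velocity $(v_i)_{i\in B'}$ at $\tau=0$, along which $(Z,\psi)$ is constant. We differentiate the identities $\varphi(s)=0$, $s\in U$, along this arc. This shows that $\sum_i\dot\varphi_i$ vanishes on $U$.

For $i\notin B'$ the form $\dot\varphi_i$ is a linear form on the fixed component of $\Xi_B$ at $q_i$. For $i\in B'$ we have
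$$\dot\varphi_i(s)=\sum_\alpha\dot a_{i\alpha}\,\partial^\alpha s(q_i)+\sum_\alpha a_{i\alpha}\,\partial_{v_i}\partial^\alpha s(q_i),$$
which has order at most $o_i+1\le\kappa$. Its symbol in order $o_i+1$ is the product of $v_i$ and the symbol of $\varphi_i$. So $\dot\varphi_i\neq0$ whenever $v_i\ne0$.

Thus $\sum\dot\varphi_i$ is a relation on $\Xi_{B\cup B'}(y(0))$. This contradicts the hypothesis. $\square$

From now on $1\le m_i\le m$, and for distinct points $p=(p_1,\dots,p_r)$ we put
$$\Gamma=\Gamma(p)=\bigcup_i m_ip_i,\qquad h=\dim U-\sum_i\lambda(m_i).$$
If $s\in U$ vanishes on $\Gamma$ and $\theta$ is a germ of a vector field at $p_i$, then the class of $\theta s$ in $L|_{m_ip_i}$ is independent of the trivialization of $L$. It depends only on the value $\theta(p_i)$.

The next result is the heart of the paper.

**Proposition 3.2.** *Fix $m,h,t\ge1$, let $d\gg0$, and let $p$ be general. Let $s\in U$ be any non-zero section vanishing on $\Gamma$. Let $\varphi$ be any relation on any scheme $\Gamma'\supset\Gamma$ with $\ell(\Gamma')\le\ell(\Gamma)+t$. Then there are a point $p_i$ near which $\Gamma'=\Gamma$ and a vector field $\theta$ at $p_i$ such that*
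$$\varphi_{p_i}(\theta s)\ne0 .$$

*Proof.* Take $k$ from Lemma 2.1 and $b$ from Proposition 3.1, and put
$$\kappa=k+1,\qquad K=\kappa+t,\qquad b'=b+h+t,\qquad c=b'\lambda(K),\qquad J=b'+5c .$$
These numbers do not depend on $d$. On the other hand $r\ge(\dim U-h)/\lambda(m)$ tends to infinity with $d$. So for $d\gg0$ some multiplicity $\mu$ occurs at least $Ja$ times among the $m_i$, where $a$ and $f$ are associated to $\mu$ by Lemma 2.1.

Replace $Ja$ of these points by schemes $C(q_1,f_1),\dots,C(q_J,f_J)$. Here the $q_j$ and the remaining points $p_i$ are general, and the $f_j$ are general in the orbit of $f$. Call the resulting scheme $\Gamma_0$. By Lemma 2.1 it is a flat limit of schemes $\Gamma(p)$.

Call $p$ *bad* if some triple $(s,\Gamma',\varphi)$ violates the conclusion. The bad $p$ form a constructible set. If the proposition is false, this set contains a non-empty Zariski open set, and so it is dense in the classical topology.

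**Step 1: Passage to the limit.** Choose bad configurations $p^{(\nu)}$ such that $\Gamma^{(\nu)}=\Gamma(p^{(\nu)})$ tends to $\Gamma_0$, together with triples $(s^{(\nu)},\Gamma'^{(\nu)},\varphi^{(\nu)})$ violating the conclusion. Hilbert schemes are projective. So after rescaling and passing to a subsequence, the triples converge to a triple $(s_0,\Gamma_0',\varphi_0)$ with the following properties:

- $s_0\ne0$ vanishes on $\Gamma_0$;
- $\Gamma_0'\supset\Gamma_0$ and $\ell(\Gamma_0')\le\ell(\Gamma_0)+t$;
- $\varphi_0$ is a relation on $\Gamma_0'$.

Suppose that $\Gamma_0'=\Gamma_0$ near $q_j$. Let $\theta$ be a holomorphic vector field on a small ball around $q_j$. For large $\nu$ the schemes $\Gamma^{(\nu)}\subset\Gamma'^{(\nu)}$ have the same length in this ball, so they coincide there.

Consider the local section equal to $\theta s^{(\nu)}$ on this ball and to zero near the other points of $\Gamma_0'$. By the choice of the triples it is annihilated by $\varphi^{(\nu)}$. In the limit we obtain
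$$(\varphi_0)_{q_j}(\theta s_0)=0 .\tag{2}$$

**Step 2: The relation lies on a smaller scheme.** At $q_j$ we have $s_0\equiv c_jf_j$ modulo $\mathfrak m^{k+1}$ for some constant $c_j$.

Fewer than $h$ of the $c_j$ are zero. Otherwise $s_0$ would vanish on a scheme obtained from $\Gamma_0$ by replacing $h$ of the $C(q_j,f_j)$ by $(k+1)q_j$. Such a scheme has length $\dim U$, so this is excluded by Lemma 2.2(i).

Let $A$ be the set of indices $j$ such that $c_j\ne0$ and $\Gamma_0'=\Gamma_0$ near $q_j$. Then $|A|\ge J-h-t$. For $j\in A$ we apply (2) to the fields $x_\alpha\,\partial/\partial x_\beta$, in the coordinates centred at $q_j$. It follows that $(\varphi_0)_{q_j}$ vanishes on $T(f_j)$. In other words, it is a linear form on $C^-(q_j,f_j)$.

Let $\Xi_A$ be obtained from $\Gamma_0$ by replacing $C(q_j,f_j)$ by $C^-(q_j,f_j)$ for $j\in A$, and by $(k+1)q_j$ for $j\notin A$. Let $\Xi'$ be equal to $\Xi_A$ at the points $q_j$, $j\in A$, and to $\Xi_A\cup\Gamma_0'$ elsewhere. Then $\ell(\Xi')\le\ell(\Xi_A)+t$, and $\varphi_0$ is a relation on $\Xi'$.

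**Step 3: The smaller scheme carries no such relation.** Fix any set $A$ with $|A|\ge J-h-t$. The schemes $\Xi_A$ form a family of the kind considered in Proposition 3.1.

Replace at most $b$ components of $\Xi_A$ by points of multiplicity $K$. The result has the form $\Xi^-$ of Lemma 2.2, with $N\ge J-b'=5c$. The corresponding scheme $\Xi$ of that lemma differs from $\Gamma_0$ in at most $b'$ components. Therefore
$$\ell(\Xi)\le\ell(\Gamma_0)+b'\lambda(K)\le\dim U+c .$$
By Lemma 2.2(ii) the hypothesis of Proposition 3.1 holds. Hence, for general parameters, every scheme containing $\Xi_A$ with colength at most $t$ is independent.

There are only finitely many sets $A$. So a general $\Gamma_0$ has this property for all of them at once, and this contradicts Step 2. $\square$

## 4. The linear system on the blow-up

Let $\pi:\tilde X\to X$ be the blow-up of $p_1,\dots,p_r$, with exceptional divisors $E_i$, and put
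$$\tilde L=\pi^*L\otimes\mathcal O_{\tilde X}\Big(-\sum m_iE_i\Big),\qquad V=H^0(\tilde L)=H^0(I_\Gamma\otimes L).$$
For $d\gg0$ and general $p$, Theorem 1.1 gives $\dim V=\max(h,0)$. We shall restrict $V$ to the subschemes $Z\subset\tilde X$ in the following five smooth families.

| subschemes $Z$ | length $t$ | dimension of the family |
|---|---|---|
| points | $1$ | $n$ |
| all schemes of length $2$ | $2$ | $2n$ |
| non-reduced schemes of length $2$ | $2$ | $2n-1$ |
| double points $2z$ | $n+1$ | $n$ |
| schemes $2z\cap E_i$ with $z\in E_i$ | $n$ | $n-1$ |

Since $\tilde L$ is very ample relative to $\pi$, the map $I_\Gamma\otimes L=\pi_*\tilde L\to\pi_*(\tilde L|_Z)$ is surjective for each of these $Z$. Its kernel is $I_{\Gamma_Z}\otimes L$ for a scheme $\Gamma_Z\supset\Gamma$ of length $\ell(\Gamma)+t$. This scheme differs from $\Gamma$ exactly at the points of $\pi(Z)$.

**Theorem 4.1.** *Fix $m,h\ge1$, let $d\gg0$, and let $p$ be general. In each of the five families, the schemes $Z$ for which*
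$$V\longrightarrow H^0(\tilde L|_Z)\tag{3}$$
*is not of maximal rank form a set which is empty or has codimension at least $|h-t|+1$.*

*Proof.* Let $\Omega$ be a non-empty open set of configurations $p$ for which $\Gamma$ is independent and Proposition 3.2 holds. The pairs $(p,Z)$, with $p\in\Omega$ and $Z$ in the given family, form a smooth variety $\mathcal T$. On it (3) is a map of vector bundles of ranks $h$ and $t$.

Suppose its degeneracy locus has a component $\mathcal D$ which dominates $\Omega$ and has codimension $e\le|h-t|$. Let $(p,Z)$ be a general point of $\mathcal D$. Let $V_0$ and $Q_0$ be the kernel and the cokernel of (3) at this point. Differentiating the bundle map gives a linear map
$$\delta:T_{(p,Z)}\mathcal T\longrightarrow\operatorname{Hom}(V_0,Q_0).$$
The rank of (3) is constant on $\mathcal D$ near $(p,Z)$. So $\delta$ vanishes on the tangent space of $\mathcal D$, and its image has dimension at most $e$.

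Both $V_0$ and $Q_0$ are non-zero, and their dimensions differ by $|h-t|$. The product of the projective spaces of lines in $V_0$ and in $Q_0^*$ thus has dimension at least $e$. Hence any $e$ bilinear forms have a common zero on it. We obtain $0\ne s\in V_0$ and $0\ne\psi\in Q_0^*$ with
$$\psi\big(\delta(w)s\big)=0\qquad\text{for all }w\in T_{(p,Z)}\mathcal T.\tag{4}$$

The form $\psi$ is defined on the subspace $H^0(\tilde L|_Z)$ of $H^0(L|_{\Gamma_Z})$ and vanishes on the image of $V$. Since $\Gamma$ is independent, it extends uniquely to a relation $\varphi$ on $\Gamma_Z$.

Take a point $p_i\notin\pi(Z)$ and move it with velocity $v$, keeping $Z$ and the other points fixed. This defines a tangent vector $w$ of $\mathcal T$. Extend $s$ to a family $s_\tau$ of sections vanishing on the moving scheme $\Gamma$. The derivative $\dot s\in U$ vanishes on $m_jp_j$ for $j\ne i$, while $\dot s+\partial_vs$ vanishes on $m_ip_i$. Therefore
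$$0=\varphi(\dot s)=\psi(\dot s|_Z)+\varphi_{p_i}(\dot s)=\psi\big(\delta(w)s\big)-\varphi_{p_i}(\partial_vs).$$
By (4) we get $\varphi_{p_i}(\partial_vs)=0$ for all $v$ and all points $p_i$ near which $\Gamma_Z=\Gamma$. This contradicts Proposition 3.2. $\square$

Our main result follows.

**Theorem 4.2.** *Let $X$ be a smooth connected complex projective variety of dimension $n\ge2$, let $M,H$ be divisors with $H$ ample, and let $m\ge1$. There is an integer $d_0$ with the following property. Let $d\ge d_0$, let $1\le m_1,\dots,m_r\le m$ with $r$ arbitrary, and let $\tilde X$ be the blow-up of $X$ in $r$ general points. Put*
$$\tilde L=\pi^*(M+dH)-\sum_i m_iE_i,\qquad h=h^0(M+dH)-\sum_i\binom{m_i+n-1}{n}.$$
*Then:*

(i) *$|\tilde L|$ is base point free if and only if $h\ge n+1$;*

(ii) *$|\tilde L|$ defines a birational morphism onto its image if and only if $h\ge n+2$;*

(iii) *$|\tilde L|$ defines an unramified morphism if and only if $h\ge 2n+1$;*

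(iv) *$\tilde L$ is very ample if and only if $h\ge2n+2$.*

*Proof.* We begin with necessity, for which we may assume $h\ge1$. For $\mu\le m$ we have
$$n!\,\lambda(\mu)\ge\mu^{n-1}(\mu+1)\ge\frac{m+1}{m}\,\mu^n .$$
Hence
$$\tilde L^n=L^n-\sum m_i^n\ \ge\ L^n-\frac{m}{m+1}\,n!\,\dim U=\frac{H^n}{m+1}\,d^n+O(d^{n-1}).\tag{5}$$
In particular $\tilde L^n>1$ for $d\gg0$. So a free system has $h\ge n+1$, and for $h=n+1$ the morphism to $\mathbb P^n$ is not birational.

Suppose $\tilde L$ is very ample and $h\le 2n+1$. Then $\tilde X$ is embedded in $\mathbb P^{2n}$, and the self-intersection formula reads
$$(\tilde L^n)^2=\int_{\tilde X}(1+\tilde L)^{2n+1}\,c(T_{\tilde X})^{-1}.$$
The right hand side is the same integral for $(X,L)$, plus a contribution from each $p_i$ which depends only on $n$ and $m_i$. Since $r\le\dim U$, it is $O(d^n)$. This contradicts (5) for $d\gg0$.

By a theorem of Fulton and Hansen [FH], an unramified morphism from an irreducible projective variety of dimension $n$ to $\mathbb P^N$ with $N<2n$ is an embedding. So the necessity in (iii) follows from that in (iv).

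For sufficiency, assume first that $h$ equals the bound in question. We apply Theorem 4.1.

Ad (i): For $h=n+1$ the base locus has codimension at least $n+1$, so it is empty.

Ad (ii): For $h=n+2$ the base locus is again empty. The schemes of length $2$ which are not separated by $V$ form a family of dimension at most $2n-(n+1)=n-1$. A general point of $\tilde X$ lies on none of them, so the morphism is birational onto its image.

Ad (iii): For $h=2n+1$ the non-reduced schemes of length $2$ which are not separated have codimension at least $2n$ in a family of dimension $2n-1$. Hence there are none.

Ad (iv): For $h=2n+2$ the schemes of length $2$ which are not separated have codimension at least $2n+1$ in a family of dimension $2n$. Again there are none.

If $h$ exceeds the bound, we add simple base points until equality holds. For general $p$, the case of equality applies to all choices of the additional points in a non-empty open set. Given a point or a scheme of length $2$ in $\tilde X$, we can choose the additional points away from its image in $X$. The resulting subsystem of $|\tilde L|$ then has the required property at this point or scheme, and so has $|\tilde L|$. Birationality also passes from a subsystem to $|\tilde L|$. $\square$

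**Corollary 4.3.** *For every $m$ there is an integer $d_0(m)$ such that the following holds for $d\ge d_0(m)$ and $1\le m_i\le m$. The plane curves of degree $d$ with multiplicities $m_1,\dots,m_r$ at general points embed the blown-up plane if and only if*
$$\binom{d+2}{2}-\sum_i\binom{m_i+1}{2}\ge6 .$$

The last two families in the table control the singularities of the members of the system.

**Corollary 4.4.** *Fix $m$, let $d\gg0$, and let the points $p_i$ be general. If $h\ge1$, then $|M+dH|$ contains a divisor which has multiplicity $m_i$ and a smooth projective tangent cone at each $p_i$, and which is smooth elsewhere.*

*Proof.* By adding simple points we reduce to $h=1$. Let $s$ span $V$.

By Theorem 4.1 the points $z$ such that $s$ vanishes on $2z$ have codimension at least $n+1$ in $\tilde X$. The points $z\in E_i$ such that $s$ vanishes on $2z\cap E_i$ have codimension at least $n$ in $E_i$. So both sets are empty. The divisor of $s$ on $\tilde X$ is therefore smooth, contains no $E_i$, and meets every $E_i$ transversally. $\square$

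## 5. Open questions

Theorem 4.2 is asymptotic, and some condition on $d$ is needed in both directions. In the plane the system is not ample if $d=m_1+m_2$, however large $h$ may be. On the other hand, curves of degree $13$ with ten general points of multiplicity $4$ have $h=5$ and embed the blown-up plane in $\mathbb P^4$ [A]. The determination of all very ample systems on general blow-ups of the plane remains open.

We have not computed $d_0$. Theorem 1.1 enters twice: first on $\mathbb P^n$ with multiplicities at most $m$, in order to choose $k$, and then on $X$ with multiplicities at most $k+n+2$. The other conditions on $d$ are elementary. So any effective form of Theorem 1.1 for $\mathbb P^n$ gives an effective $d_0$ for $X=\mathbb P^n$.

The divisibility condition in Lemma 2.1 makes $k$ much larger than $m$. A bound for $d_0$ which is linear in $m$ would therefore seem to require a different degeneration.
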